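\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb,algorithm,framed}
\newtheorem{Theorem}[theorem]{Theorem}
\newtheorem{Corollary}[theorem]{Corollary}
\newtheorem{Lemma}[theorem]{Lemma}
\newcommand{\nm}[1]{\textnormal{\textbf{[#1]}}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\Acc}{\mathit{Acc}}
\newcommand{\lo}{\mathit{lo}}
\newcommand{\hi}{\mathit{hi}}
\newcommand{\Sfull}{S_{\mathrm{full}}}
\newcommand{\Slin}{S_{\mathrm{lin}}}
\newcommand{\Spoly}{S_{\mathrm{poly}}}
\newcommand{\Slog}{S_{\mathrm{log}}}
\renewcommand{\paragraph}[1]{\par\smallskip\noindent\textbf{#1}}

\begin{document}
\title{Synthesis of Sublinear Programs by Saturation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We give a terminating synthesis procedure that classifies a specification by how efficiently it can be implemented. It applies to monadic second-order specifications over arrays of ordered data, or of data from other homogeneous structures. Entries may be compared with inputs and with nearby entries, and uncomputable unary predicates are allowed. We prove that every realizable specification of this kind lies in exactly one of four classes: it has a recursion-free program, or its optimal cost is between logarithmic and polylogarithmic, or between $n^{\varepsilon}$ and $n^{1-\varepsilon}$, or linear. The procedure finds the class and returns a correct program whose running time lies in it. The lower bounds hold against all deterministic algorithms. In particular, nested binary searches solve every such specification that can be solved with $n^{o(1)}$ reads.
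\end{abstract}

\section{Introduction}
Deductive synthesis turns a formula $\forall\overline x.\exists y.F[\overline x,y]$ into a program that computes $y$. Hozzov\'a, Kov\'acs, Norman and Voronkov~\cite{HKNV} showed how a saturation prover can do this for recursion-free programs, also when some symbols of $F$ may not appear in the program. They named recursive programs as the next goal. Since then, their approach has been extended with induction~\cite{Rec}, and a refinement has been proved to find a recursion-free program whenever one exists~\cite{Compl}.

These results do not say when recursion is needed, or how efficient a recursive solution can be. For array problems, efficiency is the whole difficulty: exhaustive search is usually a correct program, whereas the user wants something like binary search. Existing synthesizers can look for a program that meets a given resource bound~\cite{Knoth,Hu}. An unsuccessful search, however, does not show that no such algorithm exists.

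In this paper we treat both questions for a class of array specifications with arbitrary quantifier alternation, an infinite data domain and uncomputable predicates. We show that it is \emph{decidable} whether such a specification has a recursion-free program, a polylogarithmic-time program, or a sublinear-time program. In each case the program can be synthesized. No template, invariant or bound has to be supplied.

\paragraph{The approach in brief.}
We describe what an algorithm knows about a partly read array by an element of a finite ordered monoid. A calculus with four rules derives states of knowledge to which an adversary can confine an algorithm. We saturate under these rules, which always terminates. If we derive a state in which no output is certainly correct, the derivation is a lower bound proof. Otherwise the saturated set is the control table of a fast program.

The main difficulty is the second case. A program can compare distant entries, and these comparisons do not compose: from $a(i)<a(j)$ and $a(j)>a(k)$ nothing follows about $a(i)$ and $a(k)$. The program must find repetitive structure in the array from such comparisons while reading almost none of it. We do this by carrying out a Ramsey argument with nested binary searches.

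\paragraph{Contributions.}\footnote{All proofs are in Appendix~\ref{app}.}
\begin{itemize}
\item[$\bullet$] We introduce the calculus and a synthesis algorithm that places each realizable specification in one of four cost classes (Section~\ref{sec:calc}, Theorem~\ref{thm:main}).
\item[$\bullet$] We turn derivations into lower bounds (Section~\ref{sec:lower}).
\item[$\bullet$] We turn saturated sets into programs with a fixed number of registers (Section~\ref{sec:upper}). Hence there are no costs between constant and logarithmic, between polylogarithmic and polynomial, or between $n^{1-\Omega(1)}$ and linear.
\item[$\bullet$] We show that the costs $\Theta(\log^k n)$ and $n^{1/k+o(1)}$ occur for every $k\ge2$, so the middle gap cannot be widened (Section~\ref{sec:limits}).
\end{itemize}
Within the two middle classes we do not determine the optimal exponent.

\section{Preliminaries}
We write $[p,q]$ for an interval of integers, and call $q-p$ its length.

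\subsection{Data and Specifications}
We fix a countable structure $\D$ with a finite relational signature that includes equality. We assume that $\D$ is \emph{homogeneous}: every isomorphism between finite substructures extends to an automorphism. We also assume that it is decidable which finite structures embed in $\D$. The orbit of a tuple under the automorphisms is then given by the atoms that it satisfies. So for each tuple length there are finitely many orbits, and they can be listed.

The main example is $(\mathbb Q,<)$, which also settles integers with order (Corollary~\ref{cor:int}). Other examples are an infinite set with equality, and the generic structure of a finite relational signature, which models uninterpreted relations on data.

We use finitely many \emph{arrays}, that is, uninterpreted functions $a\colon\mathbb Z\to\D$, and finitely many uninterpreted unary predicates on $\mathbb Z$. Arrays are computable. Each predicate is declared computable or uncomputable.

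\begin{definition}[Array specification]
An \emph{array specification} has the form
\[\forall n\ge1.\ \forall\overline x\in\D.\ \exists\overline y\in[1,n].\ F.\]
The formula $F$ is built with Boolean connectives and quantifiers over elements and subsets of $[1,n]$. Its atoms are $i<j$, $i\in X$, $P(i)$ and \emph{data atoms} $R(t_1,\dots,t_r)$. Here $R$ is a relation of $\D$, and each argument is a \emph{key} from $\overline x$ or a term $a(i+c)$ with an integer constant $c$. All terms of one data atom use the same index variable $i$.
\end{definition}
The indices $1$ and $n$ and the successor relation are definable, and we use them freely. A term such as $a(1)$ or $a(n)$ may occur in any data atom: replace it by a new key and assume that the key equals the term. This changes the cost, defined next, by at most a constant.

As in~\cite{HKNV,Z3}, an output is \emph{correct} if it satisfies $F$ under all interpretations of the uncomputable symbols. We replace the uncomputable predicates by universally quantified set variables, and from now on assume that there are none.

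\subsection{Programs and Cost}
\emph{Cell} $i$ consists of the values of all arrays and predicates at $i$. An \emph{input} consists of its length $n$, the keys and the cells. A specification is \emph{realizable} if every input has a correct output.

A \emph{strategy} is given $n$ and the keys, reads cells adaptively and deterministically, and returns an output. It sees exact data values and its computation is unrestricted. By $\cost(n)$ we denote the least $m$ such that some strategy with at most $m$ reads is correct on all inputs of length at most $n$. Our lower bounds are for strategies.

Our upper bounds are for \emph{programs}. These are while-programs with a fixed number of integer registers. Their unit-time operations are addition, subtraction, division by constants, integer comparison, and atomic tests on cells and keys. A program is \emph{recursion-free} if it is a tuple of if-then-else terms over these operations, as in~\cite{HKNV}. A program makes $O(1)$ reads per step, and a recursion-free program makes $O(1)$ reads in total.

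\section{Illustrative Example}
Let $\D=(\mathbb Q,<)$. A \emph{descent} is an index $i<n$ with $a(i+1)<a(i)$. A \emph{run} is a maximal subinterval of $[1,n]$ on which $a$ is constant.

\begin{example}\label{ex}
The following are array specifications.
\begin{enumerate}
\item[(a)] If $n\ge2$ and $a$ is strictly increasing, find $y$ with $a(y)\ne x$.
\item[(b)] If $a(n)<a(1)$, find a descent.
\item[(c)] If $a$ is sorted, every run has a cell satisfying $P$, and some run begins with such a cell, find $y$ with $P(y)$.
\item[(d)] If $a(n)\le a(1)$ and there is exactly one descent, find it.
\end{enumerate}
The term \texttt{if} $a(1)=x$ \texttt{then} $2$ \texttt{else} $1$ solves~(a) for $n\ge2$. Binary search solves~(b). The similar specification~(d) has linear cost, since in an array that looks constant any unread inner cell may cause the descent.

For~(c), locate the first $\lceil\sqrt n\rceil$ runs by binary search. If there are no further runs, test the first cell of each run. Otherwise scan the shortest run found. This takes $O(\sqrt n\log n)$ steps, and $\Omega(\sqrt n)$ reads are necessary (Theorem~\ref{thm:hier}).
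\end{example}
The program for~(c) compares distant entries, although the specification compares only neighbours. If the local comparisons are replaced by Boolean predicates, the cost becomes linear. So efficient synthesis cannot be done on the Boolean abstraction of a specification.

\section{Program Synthesis with Cost Guarantees}\label{sec:calc}
Fix an array specification. We first compute a finite abstraction of it, and then give the calculus and the synthesis algorithm.

\subsection{From Specifications to Types and Values}
Let $w$ bound the absolute values of the offsets in $F$. The \emph{frame} $s_i$ of an input consists of the keys and the cells $i-w,\dots,i+w$. A \emph{path} of length $\ell\ge1$ is a sequence of frames $s_0,\dots,s_\ell$ in which consecutive frames agree on the keys and on their overlapping cells. Cells outside $[-w,n+w]$ are irrelevant, so we identify inputs of length $n$ with paths of length $n$. Automorphisms of $\D$ act on frames and paths. The image of a path under an automorphism is a \emph{copy} of it.

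A \emph{marking} of a path assigns a set $Y_i$ of output variables to each $i\in[1,\ell]$. It yields the \emph{marked word} $(\gamma_1,Y_1)\cdots(\gamma_\ell,Y_\ell)$, where $\gamma_i$ is the orbit of $s_i$. The letter $\gamma_i$ determines all data atoms and predicates at $i$. Hence the statement ``each output variable marks exactly one position, and this output is correct'' is a monadic second-order property of the marked word. Such properties are effectively regular~\cite{Buchi}. We can thus compute a morphism from marked words to a finite monoid $M$, and a set $\Acc\subseteq M$, such that the statement holds exactly when the image of the word lies in $\Acc$.

Let $V_\ell(s,s',Y)\subseteq M$ be the set of images of all paths of length $\ell$ from $s$ to $s'$, with the last position marked by $Y$ and all others by $\emptyset$. It depends on $s,s'$ only through the orbit of the pair $(s,s')$.

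\begin{Lemma}\label{lem:per}\nm{Periodicity}
The sets $V_\ell(s,s',Y)$ are computable. One can compute $\pi\ge2$ such that $V_{\ell+\pi}=V_\ell$ for all $\ell\ge\pi$.
\end{Lemma}

Two lengths are in the same \emph{class} if they are equal, or both are at least $\pi$ and they are congruent modulo $\pi$. Addition respects classes. The \emph{type} of a path consists of the orbit of $(s_0,s_\ell)$ and the class of $\ell$. We write $\tau\in\tau_1\circ\tau_2$ if some path of type $\tau$ is the concatenation of paths of types $\tau_1$ and $\tau_2$. In general $\tau_1$ and $\tau_2$ do not determine $\tau$.

\begin{Lemma}\label{lem:glue}\nm{Cutting and Gluing}
The finite set of types and the relation $\circ$ are computable. Let $(s,s'')$ lie in the orbit of a type $\tau$.
\begin{enumerate}
\item[(a)] There are paths from $s$ to $s''$ of every length in the class of $\tau$.
\item[(b)] If $\tau\in\tau_1\circ\tau_2$, there is a frame $s'$ with $(s,s')$ in the orbit of $\tau_1$ and $(s',s'')$ in the orbit of $\tau_2$. Any two paths of types $\tau_1,\tau_2$ have copies that concatenate to a path of type $\tau$.
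\end{enumerate}
\end{Lemma}

A \emph{value} is a family of subsets of $M$ that is closed under supersets. Informally, $V$ belongs to the value of a partly read path if some marking guarantees an image in $V$. Values form a finite monoid $K$ with
\[uv=\{V: V\supseteq V_1V_2\text{ for some }V_1\in u,\ V_2\in v\},\qquad 1=\{V:1_M\in V\}.\]
We write $\le$ for inclusion of values. The product is monotone. A value is \emph{winning} if it contains $\Acc$, and \emph{losing} otherwise.

Let $e(\tau)$ be the least value that contains $V_\ell(s,s',Y)$ for all $Y$, where $s,s',\ell$ represent the type $\tau$. This is what we know about a path after reading its two ends. For a path $\alpha$ of length $\ell$ and $I\subseteq[0,\ell]$, cut $\alpha$ at the points of $I$ into nonempty pieces of types $\tau_1,\dots,\tau_r$, and put
\[\kappa(\alpha,I)=e(\tau_1)\cdots e(\tau_r).\]
We call $\kappa(\alpha,[0,\ell])$ the \emph{full value} of $\alpha$.

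\begin{Lemma}\label{lem:val}\nm{Semantics of Values}
\begin{enumerate}
\item[(a)] If $\tau\in\tau_1\circ\tau_2$, then $e(\tau)\le e(\tau_1)e(\tau_2)$. Hence $\kappa(\alpha,I)$ is monotone in $I$.
\item[(b)] Let $\alpha$ have length $n$ and let $\kappa(\alpha,I)$ be losing. Every output with all entries in $I$ is incorrect on some path of length $n$ that agrees with $\alpha$ at $I\cup\{0,n\}$.
\end{enumerate}
\end{Lemma}

\subsection{Saturation and the Synthesis Algorithm}
A \emph{judgment} is a pair $(\tau,u)$ of a type and a value. It is \emph{idempotent} if $\tau\in\tau\circ\tau$ and $uu=u$. Informally, a judgment says that on a suitable path of type $\tau$, an algorithm with few reads learns at most $u$. The calculus is shown in Figure~\ref{fig}.

\begin{figure}[t]
\begin{framed}
\noindent\textbf{Unit:}\quad $\dfrac{}{(\tau,\,e(\tau))}$\quad where $\tau$ is the type of a path of length $1$.

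\medskip\noindent\textbf{Concatenation:}\quad $\dfrac{(\tau_1,u_1)\quad(\tau_2,u_2)}{(\tau,\,u_1u_2)}$\quad where $\tau\in\tau_1\circ\tau_2$.

\medskip\noindent\textbf{Hiding:}\quad $\dfrac{(\sigma,z)}{(\sigma,\,z\,e(\sigma)\,z)}$\quad where $(\sigma,z)$ is idempotent.

\medskip\noindent\textbf{Sliding:}\quad $\dfrac{(\sigma_1,z_1)\quad(\sigma_2,z_2)}{(\sigma,\,z_1\,e(\sigma)\,z_2)}$\quad where $z_iz_i=z_i$, $\sigma\in\sigma_1\circ\sigma$ and $\sigma\in\sigma\circ\sigma_2$.
\end{framed}
\caption{The calculus of judgments.}\label{fig}
\end{figure}

We use four saturated sets. Each is the least set closed under Unit, Concatenation and the following further inferences:
\begin{center}
\begin{tabular}{l@{\qquad}l}
$\Sfull$ & none;\\
$\Slin$ & Hiding with premise in $\Sfull$;\\
$\Spoly$ & Hiding without restriction;\\
$\Slog$ & Sliding with premises in $\Sfull$.
\end{tabular}
\end{center}
There are finitely many judgments, so these sets are computable. By Lemma~\ref{lem:glue}(b), $\Sfull$ consists exactly of the pairs formed by the type and the full value of a path. A set of judgments is \emph{safe} if all its values are winning.

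\begin{algorithm}[t]
\caption{Synthesis with Cost Guarantees}\label{alg:main}
\begin{tabbing}
1\quad\= compute $\Sfull$, $\Slin$, $\Spoly$ and $\Slog$\\
2\> \textbf{if} $\Sfull$ is unsafe \textbf{then return} ``unrealizable''\\
3\> \textbf{if} $\Slin$ is unsafe \textbf{then return} class IV and the program of Theorem~\ref{thm:upper}(a)\\
4\> \textbf{if} $\Spoly$ is unsafe \textbf{then return} class III and the program of Theorem~\ref{thm:upper}(b)\\
5\> \textbf{if} $\Slog$ is unsafe \textbf{then return} class II and the program of Theorem~\ref{thm:upper}(c)\\
6\> \textbf{return} class I and the program of Theorem~\ref{thm:upper}(d)
\end{tabbing}
\end{algorithm}

Our main result is the correctness of Algorithm~\ref{alg:main}.

\begin{Theorem}\label{thm:main}\nm{Classification and Synthesis}
Algorithm~\ref{alg:main} terminates on every array specification and decides whether it is realizable. If it is, the algorithm returns a class and a correct program with the following properties, for a computable constant $c$.
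\begin{center}\upshape
\begin{tabular}{c@{\qquad}l@{\qquad}l}
Class & $\cost(n)$ & Synthesized program\\\hline
I & $O(1)$ & recursion-free\\
II & $\Omega(\log n)$ & time $O(\log^c n)$\\
III & $\Omega(n^{1/c})$ & time $O(n^{1-1/c})$\\
IV & $\Omega(n)$ & time $O(n)$
\end{tabular}
\end{center}
\end{Theorem}
The four rows exclude each other, and Example~\ref{ex} has one specification for each.

\section{Lower Bounds from Derivations}\label{sec:lower}
Hiding repeats a path so often that a reader must leave one copy untouched. Nested uses of the rule multiply the length.

\begin{Lemma}\label{lem:static}\nm{Hard Inputs}
For each $(\tau,u)\in\Spoly$ there are computable constants $C,d$ such that, for every $m\ge1$, some path $\alpha$ of type $\tau$ and length at most $Cm^d$ satisfies $\kappa(\alpha,I)\le u$ whenever $|I|\le m$. For $(\tau,u)\in\Slin$ one can take $d=1$.
\end{Lemma}

Sliding keeps one unread gap and moves it away from each query. The gap roughly halves each time.

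\begin{Lemma}\label{lem:adv}\nm{Halving Adversary}
For each $(\tau,u)\in\Slog$ there is a constant $C$ such that, for every $m$, some length $\ell\le C2^m$ in the class of $\tau$ has the following property. Given any $(s,s')$ in the orbit of $\tau$, an adversary can answer up to $m$ adaptive queries for frames so that the answers agree with a path $\alpha$ of length $\ell$ from $s$ to $s'$, and $\kappa(\alpha,I)\le u$ for the set $I$ of queried positions.
\end{Lemma}

Together with Lemma~\ref{lem:val}(b), these lemmas give the lower bounds.

\begin{Theorem}\label{thm:lower}\nm{Lower Bounds}
If $\Sfull$ is unsafe, the specification is unrealizable. If $\Slin$, $\Spoly$ or $\Slog$ is unsafe, then $\cost(n)$ is $\Omega(n)$, $\Omega(n^{1/d})$ for a computable $d$, or $\Omega(\log n)$, respectively.
\end{Theorem}

\section{Programs from Saturated Sets}\label{sec:upper}
We now show that the calculus misses no obstruction to efficiency. Fix an input. For $p<q$, let $\tau(p,q)$ be the type of its subpath on $[p,q]$. A program can compute this type in constant time.

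\subsection{Witnesses and Jumps}
A \emph{witness} for a value $v$ on $[p,q]$ gives, for each $V\in v$, a marking of this subpath whose image lies in $V$. Witnesses are obtained in three ways.
\begin{enumerate}
\item The value $1$ is witnessed on $[p,p]$ by the empty marking. The value $e(\tau(p,q))$ is witnessed on $[p,q]$ by markings that use only position $q$.
\item Witnesses for $u$ on $[p,q]$ and $v$ on $[q,q']$ combine to one for $uv$ on $[p,q']$.
\item A witness for $v$ restricts to one for any $v'\le v$.
\end{enumerate}
We store a marking as at most one position per output variable. A marking that uses a variable twice is stored only as a flag, which is inherited by its extensions. Witnesses therefore occupy a fixed number of registers, and the three operations take constant time. If a winning value is witnessed on $[0,n]$, the marking for $\Acc$ is not flagged and is a correct output.

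Let $S$ be $\Slin$ or $\Spoly$. The set $G$ of \emph{guards} consists of the idempotent judgments of $\Sfull$ in the first case, and of $\Spoly$ in the second. In both cases, Hiding maps guards into $S$.

A value $u$ \emph{fits} $[p,q]$ if $(\tau(p,q),u)\in S$, or if $p=q$ and $u=1$. A \emph{claim} on $[p,q]$ is a value that fits $[p,q]$, together with a witness. By Concatenation, fitting values on adjacent intervals can be multiplied, and so can claims. If $S$ is safe, any claim on $[0,n]$ yields a correct output. The task is to find one quickly.

\begin{definition}[Checkpoint, link]
A \emph{checkpoint from} $p$ is a triple $(q,v,H)$, where $v$ is a claim on $[p,q]$, $H\subseteq G$, and $vz=v$ for all $(\sigma,z)\in H$. Its \emph{rank} is $|H|$. A \emph{link} between checkpoints $(q,v,H)$ and $(q',v',H')$ with $q<q'$ is a guard $(\sigma,z)\in H\cap H'$ with $\sigma=\tau(q,q')$.
\end{definition}
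A link lets us skip the unread cells between two checkpoints.

\begin{Lemma}\label{lem:jump}\nm{Jumps}
Let $(q,v,H)$ be a checkpoint from $p$, let $(q',v',H')$ be a checkpoint from some $m>q$, and let $(\sigma,z)$ link them. Then $u=z\,e(\sigma)\,z$ fits $[q,q']$, and $vu$ is a claim on $[p,q']$ whose witness is computable in constant time.
\end{Lemma}

\subsection{Ladders}
We use binary search either to jump to the end of an interval or to collect many pairwise unlinked checkpoints.

\begin{definition}[Ladder]
A \emph{$t$-ladder from} $p$ consists of checkpoints $(q_i,v_i,H_i)$ from $p$ with $q_1<\dots<q_t$, no two of them linked, and values $u_1,\dots,u_{t-1}$ such that $u_i$ fits $[q_i,q_{i+1}]$ and $v_{i+1}=v_iu_i$.
\end{definition}
The values $u_i$ need not be witnessed. Let $v$ be a claim on $[p',p]$, and let $Z$ be a claim or ladder starting from $p$. By $v\cdot Z$ we denote the result of multiplying each claim of $Z$ by $v$ on the left. It is a claim or ladder starting from $p'$, with the same positions and guard sets.

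A \emph{rank-$r$ procedure} takes an interval $[p,b]$ and returns either a claim on $[p,b]$ or a checkpoint from $p$ of rank $r$ at a position in $[p,b]$.

\begin{algorithm}[t]
\caption{$\mathtt{Ladder}^A_t(p,b)$ for a Rank-$r$ Procedure $A$}\label{alg:ladder}
\begin{tabbing}
10\quad\=\quad\=\quad\=\kill
1\> $X:=A(p,b)$; \textbf{if} $t=1$ or $X$ is a claim \textbf{then return} $X$\\
2\> $(q,v,H):=X$; \textbf{if} $q=b$ \textbf{then return} the claim $v$\\
3\> $\lo:=q$; $u:=1$; $\hi:=b$; $Z:=$ the claim $1$ on $[b,b]$\\
4\> \textbf{while} $\hi-\lo>1$ \textbf{do}\\
5\>\> $m:=\lfloor(\lo+\hi)/2\rfloor$; $X:=\mathtt{Ladder}^A_{t-1}(m,\hi)$\\
6\>\> \textbf{if} $X$ is a claim \textbf{then} $Z:=X\cdot Z$; $\hi:=m$\\
7\>\> \textbf{else if} some $(\sigma,z)$ links $(q,v,H)$ to a checkpoint $(q',v',H')$ of $X$\\
\>\>\> \textbf{then} $u:=z\,e(\sigma)\,z$; $\lo:=q'$\\
8\>\> \textbf{else} $Z:=X$; $\hi:=m$\\
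9\> \textbf{if} $\lo<\hi$ \textbf{then} $u:=u\,e(\tau(\lo,\hi))$\\
10\> \textbf{if} $Z$ is a claim \textbf{then return} $vu\cdot Z$ \textbf{else return} $(q,v,H)$ followed by $vu\cdot Z$
\end{tabbing}
\end{algorithm}

\begin{Lemma}\label{lem:ladder}\nm{Ladders}
Fix $t\ge1$ and a rank-$r$ procedure $A$. Algorithm~\ref{alg:ladder} returns a claim on $[p,b]$, or a $t$-ladder from $p$ within $[p,b]$ whose checkpoints have rank $r$. It makes $O(\log^{t-1}n)$ steps and calls of $A$, all on subintervals of $[p,b]$. Each pair $(q_i,H_i)$ of the ladder was returned by one of these calls.
\end{Lemma}

By Ramsey's theorem, a long ladder exhibits an idempotent judgment. It is a new guard, since otherwise it would be a link. So a rank-$r$ procedure yields a rank-$(r+1)$ procedure. No checkpoint has rank $|G|+1$, and so the procedure of that rank always returns a claim. This argument gives parts (b) and (c) of the next theorem.

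\begin{Theorem}\label{thm:upper}\nm{From Saturated Sets to Programs}
One can construct a correct program that
\begin{enumerate}
\item[(a)] runs in time $O(n)$, if $\Sfull$ is safe;
\item[(b)] runs in time $O(n^{1-1/c})$, if $\Slin$ is safe;
\item[(c)] runs in time $O(\log^cn)$, if $\Spoly$ is safe;
\item[(d)] is recursion-free, if $\Slog$ is safe.
\end{enumerate}
The constant $c$ is computable.
\end{Theorem}

\section{Consequences and Limits}\label{sec:limits}
A \emph{certificate} for an input is a set of cells and an output that is correct on all inputs with the same length, the same keys and the same contents of these cells. Its size is the number of cells.

\begin{Corollary}\label{cor:speed}\nm{Speed-Up}
If $\cost(n)=o(\log n)$, there is a recursion-free program. If all inputs have certificates of size $n^{o(1)}$, there is a polylogarithmic-time program. If all inputs have certificates of size $o(n)$, there is a program with time $O(n^{1-\varepsilon})$ for some $\varepsilon>0$. In particular, every realizable specification with quantifier-free $F$ and no uncomputable symbols has a polylogarithmic-time program.
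\end{Corollary}
Here ``all inputs'' includes those that violate the assumptions of the specification.

The integers with order are not homogeneous, but they are covered as well.

\begin{Corollary}\label{cor:int}\nm{Integer Data}
Theorem~\ref{thm:main} holds for data from any infinite linear order, such as $(\mathbb Z,<)$, with the same classes and programs as for $(\mathbb Q,<)$.
\end{Corollary}

Each of the classes II and III contains infinitely many growth rates.

\begin{Theorem}\label{thm:hier}\nm{Hierarchies}
For every $k\ge2$ there is a first-order array specification over $(\mathbb Q,<)$ with cost $\Theta(\log^kn)$, and one with cost $\Omega(n^{1/k})$ and $O(n^{1/k}\log n)$.
\end{Theorem}

\begin{remark}
Some restriction on data atoms is necessary. Satisfiability of first-order logic on finite words with order and atoms $a(i)=a(j)$ is undecidable~\cite{Data}. If such atoms were allowed, realizability would be undecidable already for specifications that ignore the output. Our restriction also excludes natural conditions such as $\forall i.\,a(i)\le a(y)$.
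\end{remark}

\section{Related Work}
The notions of uncomputable symbol and recursion-free program come from~\cite{HKNV}; see~\cite{Z3} for an SMT-based treatment. The calculi of~\cite{HKNV,Rec,Compl} accept arbitrary first-order specifications, but they need not terminate and give no cost guarantees. Terminating procedures are known for linear arithmetic~\cite{Kuncak} and for regular specifications, where they produce linear-time code~\cite{Hamza}. Manna and Waldinger derived binary search deductively~\cite{MW}. Resource-aware synthesizers~\cite{Knoth,Hu} search for programs within a bound supplied by the user. We know of no earlier procedure that decides whether a specification over data arrays has a polylogarithmic or sublinear implementation.

The closest complexity results concern finite alphabets. Membership in a regular language has constant or linear deterministic query complexity~\cite{AGS}, and Moshkov classified decision trees for regular factorial languages~\cite{Moshkov}. Amarilli, Labbe and Paperman~\cite{ALP} showed that membership under a regular promise has three regimes, and that deciding the regime from automata is PSPACE-complete. Their setting corresponds to specifications with no data and a Boolean answer, and there their classification is finer than ours. With data there are infinitely many regimes (Theorem~\ref{thm:hier}), and the two upper gaps rest on Lemma~\ref{lem:ladder}. Decidable gap theorems are also known for distributed algorithms on paths~\cite{LCL}.

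Frames over ordered data are used in constraint LTL~\cite{DD}. Saturating a finite monoid under products and an operation on idempotents is the stabilization method for distance automata and cost functions~\cite{Simon,Colcombet}, and Hiding is an operation of this kind. The $n^{1/k}$ examples are modelled on Simon's hierarchy for distance automata~\cite{Simon2}.

\section{Conclusions}
For array specifications, saturation decides whether recursion is needed and whether polylogarithmic or sublinear time is possible. It produces a program when the answer is positive and a lower bound proof when it is negative. Computing the optimal exponents in classes II and III remains open, as does an analogue for tree-shaped datatypes. We have not implemented the procedure. Its constants are large, and the translation from $F$ to $M$ alone is non-elementary.

\appendix
\section{Proofs}\label{app}

\subsection{Types and Values}
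\paragraph{Proof of Lemma~\ref{lem:per}.}
Let $T_\ell$ be the set of triples $(s,\mu,s')$ such that some unmarked path of length $\ell$ from $s$ to $s'$ has image $\mu\in M$. Let $T_0$ consist of the triples $(s,1_M,s)$. Each $T_\ell$ is invariant under automorphisms. It is therefore described by a set of pairs, each made of an orbit of pairs of frames and an element of $M$. There are finitely many such sets.

A path of length $\ell+1$ is a path of length $\ell$ followed by one step. So $T_\ell$ determines both $T_{\ell+1}$ and $V_{\ell+1}$, and they can be computed by going through the orbits of triples of frames. Compute $T_0,T_1,\dots$ until $T_i=T_j$ with $i<j$. Any multiple $\pi\ge i+2$ of $j-i$ has the required property.\qed

\paragraph{Proof of Lemma~\ref{lem:glue}.}
A path of length $\ell$ from $s$ to $s''$ exists exactly when $V_\ell(s,s'',\emptyset)$ is nonempty. This depends only on the orbit and the class, which proves (a) and shows that the types can be listed.

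For (b), take a path witnessing $\tau\in\tau_1\circ\tau_2$ and move its ends to $(s,s'')$ by an automorphism. Let $s'$ be the frame at the cut. Any paths of types $\tau_1,\tau_2$ have copies with ends $(s,s')$ and $(s',s'')$. Their concatenation has type $\tau$, because addition respects classes.

By (a), $\tau\in\tau_1\circ\tau_2$ holds exactly when the classes add up and some orbit of triples of frames projects to the three given orbits. This is decidable.\qed

\paragraph{Proof of Lemma~\ref{lem:val}.}
(a) For frames $s,s',s''$ and lengths $\ell_1,\ell_2$ witnessing $\tau\in\tau_1\circ\tau_2$, we have
\[V_{\ell_1}(s,s',\emptyset)\,V_{\ell_2}(s',s'',Y)\subseteq V_{\ell_1+\ell_2}(s,s'',Y).\]
So each generator of $e(\tau)$ belongs to $e(\tau_1)e(\tau_2)$.

(b) The output marks only last positions of the pieces into which $I$ cuts $\alpha$. Let $W_j\in e(\tau_j)$ be the generator given by the marks on piece $j$. Then $W_1\cdots W_r\in\kappa(\alpha,I)$. Since this value is losing and closed under supersets, $W_1\cdots W_r\not\subseteq\Acc$. Choose elements of the $W_j$ whose product is outside $\Acc$. Replace each piece by a path with the same ends and length that has the chosen image.\qed

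\subsection{Lower Bounds}
\paragraph{Proof of Lemma~\ref{lem:static}.}
We use induction on the derivation. The exponent $d$ will be the nesting depth of Hiding, which is at most $1$ for $\Slin$. Passing to a copy does not change $\kappa$.

For Unit, take any path of the given type. For Concatenation, glue the two paths by Lemma~\ref{lem:glue}(b). Adding the junction to $I$ can only increase $\kappa$, and each part has at most $m$ inner points of $I$. So $\kappa\le u_1u_2$.

For Hiding, let $\beta$ be the path for $(\sigma,z)$ and $m$. Since $\sigma\in\sigma\circ\sigma$, we can glue $m+3$ copies of $\beta$, one at a time, into a path $\alpha$ of type $\sigma$. Let $|I|\le m$. Some copy other than the first and the last has no inner point in $I$. After adding all junctions to $I$, this copy contributes $e(\sigma)$ and every other copy contributes at most $z$. Hence $\kappa(\alpha,I)\le z^ie(\sigma)z^j=z\,e(\sigma)\,z$, with $i,j\ge1$.\qed

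\paragraph{Proof of Lemma~\ref{lem:adv}.}
For a judgment of $\Sfull$, answer according to a fixed path with this type and full value, moved to the given ends. For Concatenation, choose the junction frame by Lemma~\ref{lem:glue}(b) and run the two adversaries independently.

Consider Sliding. Let $\beta_i$ be a path with type $\sigma_i$, full value $z_i$ and length $\ell_i$. By the side conditions, adding $\ell_i$ preserves the class of $\sigma$. So this class consists of lengths at least $\pi$, and $\pi$ divides $\ell_1$ and $\ell_2$. Put $\lambda=\ell_1+\ell_2+\pi$.

The adversary maintains a \emph{gap}: an interval whose end frames and length match $\sigma$ and which has no queried inner point. To its left the path is fixed as a sequence of copies of $\beta_1$, and to its right as a sequence of copies of $\beta_2$. By $\sigma\in\sigma_1\circ\sigma$ and Lemma~\ref{lem:glue}(b), a further copy of $\beta_1$ can be placed at the left end of the gap so that the rest is again a gap, provided that its length stays at least $\pi$. The same holds for $\beta_2$ at the right end.

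Choose $\ell=O(2^m)$ in the class of $\sigma$ so that the gap has length at least $2^{m+2}\lambda$ after one copy is placed on each side. Place these two copies. Queries outside the gap or at its ends are answered from the fixed part. On a query inside the gap, place copies at the nearer end until the position is covered. A gap of length $g$ then keeps length at least $g/2-\lambda$, so $g+2\lambda$ at most halves. During $m$ queries the length therefore stays at least $2\lambda\ge\pi$.

At the end, fill the gap by Lemma~\ref{lem:glue}(a). By monotonicity, $\kappa(\alpha,I)\le z_1^i\,e(\sigma)\,z_2^j=z_1e(\sigma)z_2$, with $i,j\ge1$.\qed

\paragraph{Proof of Theorem~\ref{thm:lower}.}
If $\Sfull$ is unsafe, some path has a losing full value. By Lemma~\ref{lem:val}(b) it has no correct output.

Let $(\tau,u)$ be a losing judgment of $\Spoly$ or $\Slin$. Run a strategy with at most $m-|\overline y|$ reads on the path $\alpha$ of Lemma~\ref{lem:static}, and let $n$ be the length of $\alpha$. Let $I$ consist of the positions in $[0,n]$ that are read or output. Then $\kappa(\alpha,I)\le u$ is losing. By Lemma~\ref{lem:val}(b), the output is incorrect on a path that agrees with $\alpha$ at $I\cup\{0,n\}$. These frames contain the keys and all cells read in $[-w,n+w]$, and we leave the cells outside this range unchanged. So the strategy returns the same output on the new input and is incorrect. Hence $\cost(Cm^d)>m-|\overline y|$.

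For $\Slog$, use the adversary of Lemma~\ref{lem:adv} and treat the output positions as final queries. The same argument gives $\cost(C2^m)>m-|\overline y|$. The bounds follow because $\cost$ is monotone.\qed

\subsection{Programs}
\paragraph{Proof of Lemma~\ref{lem:jump}.}
The value $u$ fits $[q,q']$ by Hiding, and so $vu$ fits $[p,q']$. It remains to witness $vu$.

Every $(\tau,u')\in S$ satisfies $e(\tau)\le u'$, by Lemma~\ref{lem:static} with $I=\emptyset$. Put $g=e(\tau(q,m))\,v'$. This value is witnessed on $[q,q']$. If $m=q'$, then $g=e(\sigma)$. Otherwise $g\ge e(\tau(q,m))\,e(\tau(m,q'))\ge e(\sigma)$. From $vz=v$ and $v'z=v'$ we get
\[vg=v\,z\,g\,z\ge v\,z\,e(\sigma)\,z=vu.\]
So the witness for $vg$ restricts to one for $vu$.\qed

\paragraph{Proof of Lemma~\ref{lem:ladder}.}
We use induction on $t$. A checkpoint is a $1$-ladder, so the returns in lines 1 and~2 are correct. The loop has the following invariant.
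\begin{enumerate}
\item[(i)] $q\le\lo\le\hi\le b$ and $q<\hi$.
\item[(ii)] $u$ fits $[q,\lo]$, and $vu$ is a claim on $[p,\lo]$ whose witness is stored.
\item[(iii)] $Z$ is a claim on $[\hi,b]$, or a $(t-1)$-ladder from $\hi$ within $[\hi,b]$ with no checkpoint linked to $(q,v,H)$.
\end{enumerate}
It holds after line 3. In each iteration $\lo<m<\hi$. Line 6 preserves (iii), because multiplying by a claim changes neither positions nor guard sets. In line 7 we have $m\le q'\le\hi$, and Lemma~\ref{lem:jump} gives (ii). Line 8 preserves (iii), because the test in line 7 failed.

When the loop ends, $\hi-\lo\le1$. By Unit and Concatenation, after line 9 the value $u$ fits $[q,\hi]$ and $vu$ is a claim on $[p,\hi]$. If $Z$ is a claim, line 10 returns a claim on $[p,b]$. Otherwise let $(q_1,v_1,H_1)$ be the first checkpoint of $Z$. Then $q<q_1$, the value $uv_1$ fits $[q,q_1]$, and the new claim at $q_1$ is $v(uv_1)$. With (iii), this shows that line 10 returns a $t$-ladder.

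Each iteration reduces $\hi-\lo$ to at most $\lceil(\hi-\lo)/2\rceil$. So there are $O(\log n)$ recursive calls, which gives the stated bound. Pairs of a position and a guard set are created only by $A$.\qed

\paragraph{Proof of Theorem~\ref{thm:upper}.}
Let $f(p,q)$ denote the full value of the input on $[p,q]$, with $f(p,p)=1$. A scan computes it, with a witness, in time $O(1+q-p)$. For $p<q$ we have $(\tau(p,q),f(p,q))\in\Sfull$.

\smallskip\noindent\emph{(a)} Compute $f(0,n)$. It is winning because $\Sfull$ is safe.

\smallskip
For (b) and (c), let $T$ be a Ramsey number such that every colouring of the pairs of $T$ points by a type, a value and a subset of $G$ has a monochromatic triangle. We prove (c) first.

\smallskip\noindent\emph{(c)} Let $S=\Spoly$. We define rank-$r$ procedures $A_r$. The procedure $A_0(p,b)$ returns $(p,1,\emptyset)$. The procedure $A_{r+1}(p,b)$ calls $\mathtt{Ladder}^{A_r}_T(p,b)$, and returns the result if it is a claim. If the result is a ladder, it colours each pair $i<j$ by
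\[\bigl(\tau(q_i,q_j),\ u_i\cdots u_{j-1},\ H_i\bigr)\]
and takes a monochromatic triangle $i<j<k$, say of colour $(\sigma,z,H)$.

The triangle gives $\sigma\in\sigma\circ\sigma$, $zz=z$ and $H_i=H_j=H$. The value $z$ fits $[q_i,q_j]$, so $(\sigma,z)$ is a guard. It is not in $H$, since it would then link checkpoints $i$ and $j$. Moreover, $v_jz=v_izz=v_iz=v_j$. Hence $(q_j,v_j,H\cup\{(\sigma,z)\})$ is a checkpoint of rank $r+1$, and $A_{r+1}$ returns it.

Let $R=|G|+1$. There is no checkpoint of rank $R$, so $A_R(0,n)$ returns a claim on $[0,n]$. This claim is winning. By Lemma~\ref{lem:ladder}, the time is $O(\log^{(T-1)R}n)$. The depth of calls is bounded independently of the input, so the calls unfold into nested loops with a fixed number of registers.

\smallskip\noindent\emph{(b)} Let $S=\Slin$ and $R=|G|+1$. Guards must now come from $\Sfull$, so we read the intervals that define them in full, and we keep these intervals short.

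Let $\rho$ be the least power of two with $\rho^{R+1}\ge n$. It is found, with its first $R+1$ powers, by doubling in time $O(\log n)$. We define rank-$r$ procedures $A_r$ for intervals of length at most $\rho^{r+1}$. Every checkpoint $(q,v,H)$ returned by $A_r(p,b)$ will also satisfy
\begin{equation}\label{eq:star}
f(p,q)\,z=f(p,q)\quad\text{for all }(\sigma,z)\in H.
\end{equation}
This property persists when $p$ is decreased. Again $A_0(p,b)$ returns $(p,1,\emptyset)$.

The procedure $A_{r+1}(p,b)$ cuts $[p,b]$ into at most $\rho$ pieces of length at most $\rho^{r+1}$. It runs $\mathtt{Ladder}^{A_r}_T$ on the pieces from left to right and multiplies the claims returned. If every piece returns a claim, it returns the product.

Otherwise let $[p',b']$ be the first piece that returns a ladder, and let $v$ be the claim accumulated on $[p,p']$. The procedure scans this piece and colours each pair $i<j$ by $(\tau(q_i,q_j),f(q_i,q_j),H_i)$. Take a monochromatic triangle $i<j<k$ of colour $(\sigma,z,H)$. Then $(\sigma,z)$ is an idempotent judgment of $\Sfull$, and so a guard. As in (c), $H_i=H_j=H$ and $(\sigma,z)\notin H$.

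The value $f(p',q_j)=f(p',q_i)z$ is fixed by right multiplication with $z$. It is also fixed by the value of every guard in $H$. Indeed, $(q_j,H)$ was returned by a call of $A_r$ on a subinterval of $[p',b']$, and \eqref{eq:star} applies to that call. Hence
\[\bigl(q_j,\ v\,f(p',q_j),\ H\cup\{(\sigma,z)\}\bigr)\]
is a checkpoint from $p$ of rank $r+1$ that satisfies \eqref{eq:star}. The procedure returns it.

Each call scans at most one piece. So the running times $t_r$ of $A_r$ satisfy
\[t_0=O(1),\qquad t_{r+1}=O\bigl(\rho\,t_r\log^{T}n+\rho^{r+1}\bigr),\]
and $t_r=O(\rho^r\log^{Tr}n)$. As before, $A_R(0,n)$ returns a winning claim. It takes time $O(n^{R/(R+1)}\log^{TR}n)$, which is $O(n^{1-1/(R+2)})$.

\smallskip\noindent\emph{(d)} Choose $N\ge3$ such that every colouring of an $N\times N$ grid by types has a monochromatic $2\times2$ subgrid. Choose $C$ such that every colouring of the pairs of $C$ points by values has a monochromatic set of size $N$. If $n\le2C+\pi$, use (a).

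Otherwise read the frames in $[0,C]$ and $[n-C,n]$. Colouring pairs by $f$ gives sets $B_1\subseteq[0,C]$ and $B_2\subseteq[n-C,n]$ of size $N$ with constant colours $z_1$ and $z_2$. Since $N\ge3$, we have $z_1z_1=z_1$ and $z_2z_2=z_2$. Colouring $B_1\times B_2$ by types gives $i<i'$ in $B_1$ and $j<j'$ in $B_2$ with
\[\tau(i,j)=\tau(i',j)=\tau(i',j')=\tau(i,j')=:\sigma.\]
Thus $\sigma\in\tau(i,i')\circ\sigma$ and $\sigma\in\sigma\circ\tau(j,j')$. By Sliding, $(\tau(i,j'),z_1e(\sigma)z_2)\in\Slog$. By Concatenation, the value
\[f(0,i)\,z_1\,e(\sigma)\,z_2\,f(j',n)=f(0,i')\,e(\tau(i',j))\,f(j,n)\]
occurs in $\Slog$, so it is winning. The right-hand side is witnessed on $[0,n]$ by markings within distance $C$ of $0$ or $n$.

The computation depends only on the atoms that hold in boundedly many frames at fixed distances from $0$ and $n$, on $n\bmod\pi$, and on $n$ itself when $n\le2C+\pi$. So it is a finite case distinction. This is a recursion-free program, with leaves of the form $d$ or $n-d$ for constants $d$.\qed

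\paragraph{Proof of Theorem~\ref{thm:main}.}
Line 1 terminates by Lemmas~\ref{lem:per} and~\ref{lem:glue}. Line 2 is correct by Theorem~\ref{thm:lower}. In each of lines 3--5, the set tested is unsafe, which gives the lower bound by Theorem~\ref{thm:lower}. In each of lines 3--6, the set tested in the preceding line is safe, which gives the program by Theorem~\ref{thm:upper}. Take for $c$ the largest of the exponent constants involved.\qed

\subsection{Consequences}
\paragraph{Proof of Corollary~\ref{cor:speed}.}
The first statement follows from Theorem~\ref{thm:main}. By Lemma~\ref{lem:val}(b), the path of Lemma~\ref{lem:static} for a losing judgment has no certificate of size at most $m-|\overline y|$. So certificates of size $n^{o(1)}$ force $\Spoly$ to be safe, and certificates of size $o(n)$ force $\Slin$ to be safe. Now apply Theorem~\ref{thm:upper}. If $F$ is quantifier-free, the frames at a correct output form a certificate of bounded size.\qed

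\paragraph{Proof of Corollary~\ref{cor:int}.}
An input has finitely many relevant data values, and these embed in $(\mathbb Q,<)$. The programs only compare data, so they remain correct and have the same running times.

Conversely, suppose that over $\mathbb Q$ no strategy with $m$ reads is correct for some length $n$. Consider the game in which an adversary chooses the keys, answers $m$ reads, and completes the input after seeing the output. This game has bounded length, so the adversary has a way to always make the output incorrect. Only cells in $[-w,n+w]$ matter, so the reader has finitely many moves at each turn. Over all plays, the adversary therefore uses finitely many rationals. These embed in any infinite linear order, where the same adversary wins.\qed

\paragraph{Proof of Theorem~\ref{thm:hier}.}
Both specifications assume that the arrays $a_1,\dots,a_{k-1}$ are non-decreasing. For $0\le j<k$, a \emph{$j$-group} is a maximal subinterval of $[1,n]$ on which $a_1,\dots,a_j$ are constant. The \emph{$k$-groups} are the single cells. The \emph{children} of a $j$-group are the $(j+1)$-groups inside it. Groups are first-order definable from comparisons of neighbours, and binary search finds the group containing a given cell in time $O(\log n)$. For the lower bounds we fix arrays with $n=\rho^k$ in which every $j$-group with $j<k$ has $\rho$ children.

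\smallskip\noindent\emph{Cost $n^{1/k}$.}
Assume that every $j$-group with $j<k$ has a child whose first cell satisfies $P$, and ask for $y$ with $P(y)$.

For the upper bound let $\rho=\lceil n^{1/k}\rceil$, and start with the $0$-group. In a $j$-group with at most $\rho^{k-j}$ cells, locate up to $\rho$ children from the left. If there are no more, test their first cells. Otherwise continue in the smallest child found, which has at most $\rho^{k-j-1}$ cells. This stops at $j=k-1$ at the latest and takes $O(\rho\log n)$ reads.

For the lower bound, answer that $P$ is false at each read. After fewer than $\rho-1$ reads, make $P$ true exactly on the cells that were neither read nor output. The assumption holds and the output is incorrect.

\smallskip\noindent\emph{Cost $\log^kn$.}
Use predicates $P_0,\dots,P_{k-1}$. A single cell is its own \emph{leader}. For every $j$-group with $j<k$, assume that the values of $P_j$ on the leaders of its children form a word in $0^*1^+$. The leader of the group is the first of these leaders that satisfies $P_j$. Ask for the leader of the $0$-group.

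To find the leader of a $j$-group, use binary search on its positions. At each probe, locate the child containing it and find that child's leader. This takes $O(\log n)$ reads for $j=k-1$, and by induction $O(\log^{k-j}n)$ in general.

For the lower bound let $\rho=2^{h+1}-1$ with $h\ge1$. We show by downward induction on $j$ that an adversary can answer any fewer than $h^{k-j}$ reads in a $j$-group so that $P_j,\dots,P_{k-1}$ can be completed there, satisfying the assumption, with an unread leader. For $j<k$ there will be at least two choices of this leader. The case $j=k$ is trivial, as there are no reads.

Let $j<k$. The adversary keeps an interval $J$ of children, initially all of them. It plays the inductive strategy in each child until that child receives its $h^{k-j-1}$-th read. Before answering this read, it completes the child with a leader that is still unread. If the child lies in $J$, it replaces $J$ by the larger of the two parts on either side of the child. It then makes $P_j$ true at the child's leader exactly if the child lies to the right of $J$. At all other cells read, $P_j$ is false.

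Fewer than $h$ children are completed. So at the end $|J|\ge3$, and $J$ contains no completed child. Complete the remaining children with unread leaders. The values of $P_j$ at these leaders are still free, so any child in $J$ can be made to supply the leader of the group. This finishes the induction.

For $j=0$, at least two leaders remain possible after fewer than $h^k$ reads. Hence $\cost(\rho^k)\ge h^k$, and $\cost(n)=\Omega(\log^kn)$ by monotonicity.\qed

\end{document}
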